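\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sol}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}

\title{Indefinite monotonicity tests and optimal eigenvalue bounds for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local Neumann-to-Dirichlet operator $\Lambda(q)$ of $\Delta+k^2q$ for bounded real $q$ on a Lipschitz domain in $\R^n$, $n\ge2$. We show that a two-sided monotonicity test finds the outer support of $q_2-q_1$ without any definiteness assumption. If $q_2-q_1$ is nonnegative and nontrivial near the measurement set, we prove that the $j$-th positive eigenvalue of $\Lambda(q_2)-\Lambda(q_1)$ is at least $\exp(-Cj^{1/(n-1)})$. Our estimate is optimal both in $j$ and in the size of $q_2-q_1$. We also give lower bounds for sign-changing differences, and show that for these no such bound holds for the linearized problem in the plane.
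\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, a nonempty relatively open set $\Sigma\subseteq\partial\Omega$, and $k>0$. We call a real function $q\in L^\infty(\Omega)$ \emph{admissible} if
\[
(\Delta+k^2q)u=0\ \text{ in }\Omega,\qquad \partial_\nu u=g\ \text{ on }\Sigma,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\setminus\Sigma
\]
has a unique solution $u=u_q^g\in H^1(\Omega)$ for each $g\in L^2(\Sigma)$. The local Neumann-to-Dirichlet operator $\Lambda(q)g=u_q^g|_\Sigma$ is then compact and self-adjoint on $L^2(\Sigma)$. A set $O\subseteq\overline\Omega$ is \emph{connected to $\Sigma$} if it is relatively open, connected, and meets $\Sigma$. Throughout, $q_1$ and $q_2$ are admissible.

Harrach, Pohjola and Salo \cite[Theorem 1.1]{HPS} proved the following. If $q_1\le q_2$ and $q_1\not\equiv q_2$ in a set connected to $\Sigma$, then $\Lambda(q_2)-\Lambda(q_1)$ has infinitely many positive eigenvalues. They also located scatterers of one-signed contrast by comparing this difference with the operators
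\[
\langle T_Sg,h\rangle=k^2\int_S u_{q_1}^gu_{q_1}^h\,dx,\qquad S\subseteq\Omega .
\]
Our first result removes the sign condition from the uniqueness statement and from the detection of scatterers.

\begin{theorem}\label{thm:test}
Let $O$ be connected to $\Sigma$ and let $S=\Omega\setminus O$. Then $q_1=q_2$ a.e.\ in $O$ if and only if there is $\alpha>0$ with
\begin{equation}\label{eq:test}
-\alpha T_S\le\Lambda(q_2)-\Lambda(q_1)\le\alpha T_S .
\end{equation}
In particular, $\Lambda(q_1)=\Lambda(q_2)$ implies $q_1=q_2$ in $\Omega$.
\end{theorem}

The inequalities are in the sense of quadratic forms, and no eigenvalues are discarded. The sets $O$ that pass the test exhaust the complement of the outer support of $q_2-q_1$, however this difference oscillates.

Our second result keeps the hypothesis of \cite{HPS} and gives the optimal conclusion. We write $\lambda_j^+$ for the positive eigenvalues and $s_j$ for the singular values of a compact self-adjoint operator, in decreasing order and padded with zeros.

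\begin{theorem}\label{thm:rate}
Let $O$ be connected to $\Sigma$, let $Q\subset O\cap\Omega$ be compact, and let $M>0$. There are $c,C>0$, depending only on $\Omega,\Sigma,k,q_1,O,Q,M$, such that $|q_2|\le M$ in $\Omega$ and $q_1\le q_2$ in $O$ imply
\[
\lambda_j^+\bigl(\Lambda(q_2)-\Lambda(q_1)\bigr)\ge\bigl(c\,\|q_2-q_1\|_{L^1(Q)}\bigr)^{Cj^{1/(n-1)}}\qquad\text{for all }j\ge1 .
\]
\end{theorem}

Up to the values of $c$ and $C$ this cannot be improved, see Proposition \ref{prop:upper}. The case $j=1$ is the H\"older stability estimate
\[
\|q_2-q_1\|_{L^1(Q)}\le c^{-1}\|\Lambda(q_2)-\Lambda(q_1)\|^{1/C},
\]
in which $q_2-q_1$ may have any sign outside $O$.

One would like to have both improvements at once, that is, the bound $s_j\ge\exp(-Cj^{1/(n-1)})$ for every pair $q_1\ne q_2$. We do not prove this. We do not even know whether the difference of the operators has infinite rank for every such pair. We obtain the following two lower bounds and a counterexample for the linearization.

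\begin{theorem}\label{thm:indef}
Let $q_1\ne q_2$.
\begin{enumerate}
\item[(a)] Put $\tilde q_t=q_2+t|q_2-q_1|$. For almost every $t\in\R$, $\tilde q_t$ is admissible, and there is $C>0$ such that $s_j=s_j(\Lambda(\tilde q_t)-\Lambda(q_1))$ satisfies
\begin{align*}
s_j&\ge\exp\bigl(-Cj^{1/(n-1)}\bigr)&&\text{for infinitely many }j,\\
s_j&\ge\exp\bigl(-Cj^{1/(n-1)}\log^2(2j)\bigr)&&\text{for all }j .
\end{align*}
\item[(b)] Let $n\ge3$. Suppose that $\Sigma=\partial\Omega$, or that $q_1=q_2$ in a connected relatively open set $O\supset\partial\Omega$. Then there is $C>0$ with
\[
s_j(\Lambda(q_2)-\Lambda(q_1))\ge\exp\bigl(-Cj^{1/(n-2)}\bigr)\qquad\text{for all }j .
\]
\end{enumerate}
\end{theorem}

For $|t|<1$ the functions $\tilde q_t-q_1$ and $q_2-q_1$ have the same sign everywhere. Thus the exponent $1/(n-1)$ persists for every sign pattern, for almost every ratio between the positive and the negative part.

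\begin{theorem}\label{thm:counter}
Let $n=2$, and let $q$ be admissible and vanish on a disc in $\Omega$. There is a real function $h\in C_c(\Omega)$, $h\ne0$, such that the Fr\'echet derivative satisfies, for every $l\in\mathbb N$,
\[
s_j(\Lambda'(q)h)<\exp(-j^l)\qquad\text{for infinitely many }j .
\]
\end{theorem}

We now relate these results to earlier work. The local Calder\'on problem in dimensions $n\ge3$ was solved in 2026 for smooth metrics \cite{OAI}; see also \cite{CJLT,FK}, and \cite{Har} for rough planar conductivities. The closest result to Theorem \ref{thm:test} is due to C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Corollary 1.6]{CFKU}. They prove uniqueness for bounded potentials and $n\ge2$, from local Cauchy data on smooth manifolds with smooth boundary.

Their local theorem on mixed Green kernels is the deep ingredient in Theorem \ref{thm:test}. Our contribution there is to derive its hypothesis from the operator inequality \eqref{eq:test}, for Neumann data on a Lipschitz boundary. Two-sided tests go back to \cite{HU}. The earlier versions known to us need a definite sign near the outer boundary of the inclusion; see \cite{GHP} for a recent instance.

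Theorems \ref{thm:rate}--\ref{thm:counter} do not use \cite{CFKU}. Exponential \emph{upper} bounds for singular values are the classical source of instability \cite{Man,KRS}. Infinite rank, without a rate, has been shown for full data and $W^{2,\infty}$ conductivities in dimensions $n\geq3$ \cite{Rand}, and for local data and piecewise polynomial conductivities \cite{Poly}. Lower bounds for Toeplitz operators with sign-changing symbols, the model for Theorem \ref{thm:counter}, are studied in \cite{PR,Roz}.

Section \ref{sec:pre} collects the results that we quote. Section \ref{sec:loc} constructs many localized potentials at controlled cost. Theorems \ref{thm:test} and \ref{thm:rate} are proved in Sections \ref{sec:test} and \ref{sec:rate}, and the remaining two theorems in Section \ref{sec:indef}.

\section{The Helmholtz equation in a bounded domain}\label{sec:pre}

\subsection{Notation and monotonicity}

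We write $\|\cdot\|_E$ for the norm of $L^2(E)$, and extend functions on $E$ by zero. Let $P_q=-\Delta-k^2q$ and $\Sol_q(\omega)=\{v\in L^2(\omega):P_qv=0\}$. For admissible $q$, let $G_qF\in H^1(\Omega)$ solve $P_qw=F$ with zero Neumann data. The operator $G_q$ is self-adjoint on $L^2(\Omega)$, and Green's formula gives
\begin{equation}\label{eq:adj}
\int_\Omega Fu_q^g\,dx=\int_\Sigma g\,G_qF\,ds .
\end{equation}
An index $1$ or $2$ stands for $q_1$ or $q_2$, and we put
\[
f=k^2(q_2-q_1),\qquad A=\Lambda(q_2)-\Lambda(q_1).
\]
Subtracting the equations and using \eqref{eq:adj}, we get
\begin{equation}\label{eq:ale}
u_2^g-u_1^g=G_1(fu_2^g)=G_2(fu_1^g),\qquad \langle Ag,h\rangle=\int_\Omega fu_1^gu_2^h\,dx .
\end{equation}
By \cite[Theorem 3.5 and Corollary 3.11]{HPS}, there is $d=d(\Omega,k,M)$ such that, if $|q_2|\le M$, then
\begin{equation}\label{eq:mono}
\langle Ag,g\rangle\ge\int_\Omega f|u_1^g|^2\,dx
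\end{equation}
on a subspace of $L^2(\Sigma)$ of codimension at most $d$.

\subsection{Unique continuation}

We freely use unique continuation from open sets and from Cauchy data on $\Sigma$ \cite[Theorem 2.4]{HPS}. We also need a quantitative form.

\begin{lemma}\label{lem:holder}
Let $q$ be admissible, $O$ connected to $\Sigma$, and $Y\subset O\cap\Omega$ compact. There are $C>0$ and $\theta\in(0,1)$ such that
\[
\|G_qF\|_Y\le C\|G_qF\|_{L^2(\Sigma)}^\theta\|F\|_\Omega^{1-\theta}
\]
for all $F\in L^2(\Omega)$ that vanish in $O$.
\end{lemma}

\begin{proof}
Let $w=G_qF$, and let $\Sigma'\subset\Sigma\cap O$ be a small Lipschitz graph patch. Since $\Omega$ is Lipschitz, $O\cap\Omega$ is connected. Interior H\"older stability for the Cauchy problem \cite[Theorem 1.7]{ARRV} gives
\[
\|w\|_Y\le C\|w\|_{H^{1/2}(\Sigma')}^{\theta'}\|w\|_{H^1(\Omega)}^{1-\theta'}
\]
for some $\theta'\in(0,1)$. As $\partial_\nu w=0$, Ne\v cas' regularity theorem \cite[Theorem 4.24]{McL} gives $\|w\|_{H^1(\partial\Omega)}\le C\|F\|_\Omega$. Interpolation between $L^2(\Sigma')$ and $H^1(\Sigma')$ proves the claim with $\theta=\theta'/2$.
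\end{proof}

The next statement is the Euclidean case of \cite[Theorem 2.1(iii)]{CFKU}, with the indices interchanged.

\begin{theorem}[\cite{CFKU}]\label{thm:cfku}
Let $P_1,P_2$ have bounded potentials on a ball $U$ with center $x_0$, and let $P_2$ have a Dirichlet Green function $\Gamma$ on $U$. Let $U'\Subset U$ be a concentric ball, $W\subset U'$ one side of a smooth hypersurface through $x_0$, and $f\in L^2(U')$ zero on $W$. Suppose that a function $H\in L^2_{\rm loc}$, defined on $(W\times U')\cup(U'\times W)$ minus the diagonal, vanishes for $y\in W$ and satisfies
\[
P_{2,x}H(x,y)=0,\qquad P_{1,y}H(x,y)=f(y)\Gamma(x,y).
\]
Then $f=0$ near $x_0$.
\end{theorem}

Finally we quote the Remez inequality of Logunov and Malinnikova \cite{LM}. For a Lipschitz function $\sigma$ bounded between positive constants, there are $\kappa\ge2$ and $C>0$ with the following property on small balls $B$. If $\nabla\cdot(\sigma\nabla h)=0$ in $\kappa B$, and $\sup_{\kappa B}|h|\le e^N\sup_B|h|$ with $N\ge1$, then
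\begin{equation}\label{eq:remez}
\sup_B|h|\le(C|B|/|E|)^{CN}\sup_E|h|\qquad\text{for all measurable }E\subseteq B,\ |E|>0 .
\end{equation}

\section{Localized potentials with controlled cost}\label{sec:loc}

The localized potentials of \cite{Geb,HPS} come without bounds. Here we count them and estimate their Neumann data.

\subsection{Counting local solutions}

Let $\mathcal Y_m$ be the span of the spherical harmonics of degree at most $m$, and let $\mathcal Y_{-1}=\{0\}$. For $m\ge0$, $\dim\mathcal Y_m$ is comparable to $(m+1)^{n-1}$.

\begin{lemma}\label{lem:count}
Let $q\in L^\infty(\Omega)$ be real, $p\in\Omega$, and $B_\rho=B(p,\rho)$. For every sufficiently small $R$ there are $r\in(0,R/4]$ and $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For $m\ge1$ there is a subspace $V_m\subset\Sol_q(B_{R/2})$ with $\dim V_m=\dim\mathcal Y_m$ and
\[
\|v\|_E\ge(c|E|)^{Cm}\|v\|_{B_{R/2}}\qquad\text{for all }v\in V_m\text{ and measurable }E\subseteq B_r .
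\]
\item[(b)] For $m\ge0$ and $\rho\le R/4$, the estimate
\[
\|v\|_{B_\rho}\le C(2\rho/R)^{n/2+cm}\|v\|_{B_R}
\]
holds on a subspace of $\Sol_q(B_R)$ of codimension at most $\dim\mathcal Y_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $R$ there is a positive solution $v_0\in C^1(\overline{B_R})$. Writing $v=v_0h$ and $\sigma=v_0^2$ turns $P_qv=0$ into $\nabla\cdot(\sigma\nabla h)=0$. For $h\neq0$ we use the frequency function of Garofalo and Lin \cite{GL}:
\[
I(\rho)=\rho^{1-n}\int_{\partial B_\rho}\sigma h^2,\qquad D(\rho)=\int_{B_\rho}\sigma|\nabla h|^2,\qquad N(\rho)=\frac{\rho^{2-n}D(\rho)}{I(\rho)} .
\]
We have $D=\int_{\partial B_\rho}\sigma h\,\partial_\nu h$, and Rellich's identity reads
\[
D'=(n-2)D/\rho+2\int_{\partial B_\rho}\sigma(\partial_\nu h)^2+O(D).
\]
With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{eq:freq}
(\log I)'=2N/\rho+O(1),\qquad N'\ge-CN .
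\end{equation}
In particular $I(\rho)\le CI(\rho')$ for $\rho\le\rho'$.

(a) Let $V_m$ consist of those $v_0h$ for which $h|_{\partial B_R}\in\mathcal Y_m$. Comparing $h$ with the harmonic extension of its trace gives $N(R)\le Cm$. By \eqref{eq:freq}, $I(R)\le e^{Cm}I(r)$ for $r=R/(2\kappa)$. Interior estimates then give $\sup_{B_{R/2}}|h|\le e^{Cm}\sup_{B_r}|h|$. Now apply \eqref{eq:remez} to the set of points in $E$ where $|h|^2\le2\|h\|_E^2/|E|$. This set has measure at least $|E|/2$, and (a) follows.

(b) Require $h|_{\partial B_\rho}\perp\mathcal Y_{m-1}$. The Dirichlet energy of $h$ in $B_\rho$ is at least that of the harmonic extension of its trace. Hence $N(\rho)\ge cm$. By \eqref{eq:freq}, $I(\rho)\le C(2\rho/R)^{2cm}I(R/2)$, with a smaller $c$. Since $\|h\|_{B_\rho}^2\le C\rho^nI(\rho)$ and $I(R/2)\le CR^{-n}\|h\|_{B_R}^2$, this proves (b).
\end{proof}

\subsection{Runge approximation}

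The following lemma adapts the quantitative Runge approximation of R\"uland and Salo \cite{RS}. It is important that the approximation depends linearly on the target.

\begin{lemma}\label{lem:runge}
Let $q$ be admissible, $O$ connected to $\Sigma$, and $\omega\subseteq\Omega$ open. Let $\chi\in C_c^\infty(\omega)$ satisfy $\supp\nabla\chi\subset O$. There are $C,\mu>0$ and linear maps $R_\varepsilon:\Sol_q(\omega)\to L^2(\Sigma)$, $0<\varepsilon\le1$, with
\[
\|u_q^{R_\varepsilon v}-\chi v\|_{\Omega\setminus O}\le\varepsilon\|v\|_\omega,\qquad \|R_\varepsilon v\|\le C\varepsilon^{-\mu}\|v\|_\omega .
\]
\end{lemma}

\begin{proof}
Put $E=\Omega\setminus O$, $Lg=u_q^g|_E$ and $\varphi=\chi v|_E$. By \eqref{eq:adj}, $L^*F=G_qF|_\Sigma$. The function $P_q(\chi v)$ is supported in $\supp\nabla\chi$ and has $L^2$ norm at most $C\|v\|_\omega$. Thus Lemma \ref{lem:holder} gives, for $F\in L^2(E)$,
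\[
|\langle F,\varphi\rangle|=\Bigl|\int_\Omega G_qF\;P_q(\chi v)\,dx\Bigr|\le C\|v\|_\omega\|L^*F\|^\theta\|F\|^{1-\theta}.
\]
For $\delta>0$ take $F=(LL^*+\delta^2)^{-1}\varphi$ and $g=L^*F$, and set $X^2=\|g\|^2+\delta^2\|F\|^2$. Then $X^2=\langle F,\varphi\rangle\le C\delta^{\theta-1}X\|v\|_\omega$. Consequently
\[
\|g\|\le C\delta^{\theta-1}\|v\|_\omega,\qquad \|Lg-\varphi\|=\delta^2\|F\|\le C\delta^\theta\|v\|_\omega .
\]
Choose $\delta$ with $C\delta^\theta=\varepsilon$, and put $R_\varepsilon v=g$.
\end{proof}

\section{Detecting the support of an indefinite scatterer}\label{sec:test}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If $f=0$ in $O$, then \eqref{eq:ale} gives $\|u_2^g\|_S\le C\|u_1^g\|_S$. Hence $|\langle Ag,g\rangle|\le C\|u_1^g\|_S^2$, which is \eqref{eq:test}.

Conversely, assume \eqref{eq:test}. Polarization gives $|\langle Ag,h\rangle|\le\alpha k^2\|u_1^g\|_S\|u_1^h\|_S$. Let $K=S\cup(\Omega\cap\supp f)$. By \eqref{eq:ale} we have $\|u_1^h\|_S\le C\|u_2^h\|_K$, so that
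\begin{equation}\label{eq:bil}
\Bigl|\int_\Omega fu_1^gu_2^h\,dx\Bigr|\le C\|u_1^g\|_S\|u_2^h\|_K\qquad\text{for all }g,h .
\end{equation}
We show that \eqref{eq:bil} forces $f=0$ in $O$.

\emph{Step 1: attaching a cap.}
Near a point of $\Sigma\cap O$ the boundary is a Lipschitz graph. Raise this graph over a small ball by a Lipschitz bump function. We obtain a Lipschitz domain $\tilde\Omega$, consisting of $\Omega$ and a cap whose base lies in $\Sigma\cap O$. Let $\tilde\Sigma$ be the top of the cap.

Extend $f$ by zero, and extend $q_1,q_2$ by a common constant $a$. For $a\notin\R$ the Neumann problems in $\tilde\Omega$ are uniquely solvable. Indeed, taking imaginary parts shows that a homogeneous solution vanishes on the cap, and hence everywhere. By the analytic Fredholm theorem we may choose a real $a$ for which both extensions are admissible.

Let $\tilde u$ solve one of the extended equations with Neumann data on $\tilde\Sigma$. If $\phi\in H^1(\Omega)$ has zero trace on $\Sigma$, its zero extension lies in $H^1(\tilde\Omega)$. The functional
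\[
\phi\mapsto\int_\Omega(\nabla\tilde u\cdot\nabla\phi-k^2q_j\tilde u\phi)\,dx
\]
therefore vanishes on such $\phi$. By the Hahn--Banach theorem it is a norm limit of functionals $\phi\mapsto\int_\Sigma g\phi\,ds$. Thus $\tilde u|_\Omega$ is an $H^1$-limit of solutions $u_j^g$, and \eqref{eq:bil} also holds for $(\tilde\Omega,\tilde\Sigma)$.

We add the closed cap to $O$, which does not change $S$, and drop the tildes. Let $O_0$ be the component of $(O\cap\Omega)\setminus\supp f$ that contains the open cap. We must show that $O_0=O\cap\Omega$.

\emph{Step 2: sources that are invisible in $O_0$.}
Let $\mathcal U$ be the closure of $\{u_2^h|_K\}$ in $L^2(K)$, and let $u\in\mathcal U$. By \eqref{eq:bil} and the Riesz theorem there is $F\in L^2(S)$ with $\|F\|\le C\|u\|_K$ and $\int(fu-F)u_1^g\,dx=0$ for all $g$. By \eqref{eq:adj}, $w=G_1(fu-F)$ has zero Cauchy data on $\Sigma$. Hence
\begin{equation}\label{eq:silent}
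P_1w=fu\ \text{ in }O\cap\Omega,\qquad w=0\ \text{ in }O_0,\qquad \|w\|_{H^1(\Omega)}\le C\|u\|_K .
\end{equation}

The space $\mathcal U$ contains $G_2\Phi|_K$ for every $\Phi\in L^2(O_0)$. To see this, let $\psi\in L^2(K)$ be orthogonal to $\mathcal U$. Then $G_2\psi$ has zero Cauchy data on $\Sigma$, and so it vanishes in $O_0$. Therefore $\int\psi\,G_2\Phi=\int\Phi\,G_2\psi=0$.

\emph{Step 3: local solutions.}
Suppose that $O_0\ne O\cap\Omega$. Then there is an open ball $B\subset O_0$ whose boundary contains a point $x_0\in O\cap\Omega\cap\supp f$. Let $U=B(x_0,4r)\Subset O\cap\Omega$, with $r$ so small that the Dirichlet problem for $P_2$ in $U$ is coercive.

We claim that there is a smaller ball $U'=B(x_0,\epsilon)$ such that for every $v\in\Sol_2(U)$ there is $w$ with
\begin{equation}\label{eq:silentloc}
P_1w=fv\ \text{ in }U',\qquad w=0\ \text{ in }B\cap U',\qquad \|w\|_{U'}\le C\|v\|_U .
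\end{equation}
The argument is of the kind used to extend separately analytic functions, compare \cite{OAI,CFKU}.

Let $\|v\|_U=1$. Apply Lemma \ref{lem:runge} with the set $\overline\Omega\setminus\overline{B(x_0,2r)}$ and $\varepsilon=2^{-m}$, and take consecutive differences. This gives $v=\sum_{m\ge0}v_m$ in $L^2(B(x_0,2r))$, where
\[
v_m=u_2^{g_m},\qquad \|v_m\|_{B(x_0,2r)}\le C2^{-m},\qquad \|g_m\|\le C2^{\mu m}.
\]
Let $w_m$ be given by \eqref{eq:silent} for $u=v_m$. Then $\|w_m\|_{H^1}\le C2^{\mu m}$.

Let $z$ be the midpoint between $x_0$ and the center of $B$. We may assume $|x_0-z|>2r$. Put
\[
\varphi(x)=\exp\bigl(\lambda(|x_0-z|^2-|x-z|^2)\bigr)-1 .
\]
Then $\varphi(x_0)=0$, and $\varphi<0$ outside $B\cup\{x_0\}$. Fix $\lambda$ large. The standard Carleman estimate \cite[Section 3]{LRL} gives
\[
\|e^{\tau\varphi}y\|\le C\|e^{\tau\varphi}P_1y\|\qquad\text{for }y\in H_0^2(B(x_0,r)),\ \tau\ge\tau_0 .
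\]
Take $y=\chi w_m$, where $\chi\in C_c^\infty(B(x_0,r))$ equals $1$ on $B(x_0,r/2)$. Both $f$ and $w_m$ vanish on $B$, and $\varphi\le-c<0$ on $\supp\nabla\chi\setminus B$. For $\epsilon<r/2$ we obtain
\[
\|w_m\|_{B(x_0,\epsilon)}\le Ce^{C\epsilon\tau}\bigl(2^{-m}+e^{-c\tau}2^{\mu m}\bigr).
\]
Choose $\tau=\tau_0+(\mu+1)m/c$. If $\epsilon$ is small, independently of $m$ and $v$, the right side is at most $C2^{-m/2}$. So $w=\sum w_m$ converges in $L^2(U')$ and satisfies \eqref{eq:silentloc}.

\emph{Step 4: the mixed kernel.}
Let $W=B\cap U'$, and let $\Gamma$ be the Dirichlet Green operator of $P_2$ in $U$. For $\Phi\in L^2(W)$ we have $\Gamma\Phi-G_2\Phi\in\Sol_2(U)$. Adding the functions from Steps 2 and 3, we find $\mathcal H\Phi\in L^2(U')$ with
\[
P_1\mathcal H\Phi=f\,\Gamma\Phi\ \text{ in }U',\qquad \mathcal H\Phi=0\ \text{ in }W,\qquad \|\mathcal H\Phi\|_{U'}\le C\|\Phi\|_W .
\]
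By unique continuation the first two properties determine $\mathcal H\Phi$. In particular $\mathcal H$ is linear.

For $\phi\in C_c^\infty(W)$ we have $f\,\Gamma P_2\phi=f\phi=0$, and so $\mathcal HP_2\phi=0$. Thus $\mathcal H^*$ maps $L^2(U')$ boundedly into $\Sol_2(W)$. By interior H\"older estimates, $\mathcal H$ has a kernel $H(x,y)$ that is continuous in $x\in W$ with values in $L^2(U')$. It vanishes for $y\in W$, and
\[
P_{2,x}H=0,\qquad P_{1,y}H=f(y)\Gamma(x,y).
\]
Extend $H$ by zero to $U'\times W$. Both equations remain true because $f=0$ on $W$. Theorem \ref{thm:cfku} now gives $f=0$ near $x_0$, which contradicts $x_0\in\supp f$.

The last assertion of the theorem is the case $O=\overline\Omega$.
\end{proof}

\section{Optimal eigenvalue bounds}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Cover $Q$ by finitely many balls $B_r$ from Lemma \ref{lem:count}, applied to $q_1$, with $\overline{B_R}\subset O\cap\Omega$. It suffices to prove the estimate with $\delta=\|f\|_{L^1(B_r)}>0$ in place of $\|q_2-q_1\|_{L^1(Q)}$, for one such ball. We have $|f|\le M':=k^2(M+\|q_1\|_\infty)$. Hence $\delta$ is bounded above, and we may always take $c$ so small that $c\delta\le1/2$.

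Let $E=\{x\in B_r:f(x)\ge\delta/(2|B_r|)\}$. Since $f\ge0$ in $B_r$, we have $\int_Ef\ge\delta/2$, and thus $|E|\ge\delta/(2M')$. By Lemma \ref{lem:count}(a),
\[
\|v\|_E\ge\eta\|v\|_{B_{R/2}}\quad\text{for }v\in V_m,\qquad\text{where }\eta=(c\delta)^{Cm}.
\]

Apply Lemma \ref{lem:runge} with the set $O\setminus\overline{B_r}$, which is connected to $\Sigma$, with $\omega=B_{R/2}$, and with $\chi=1$ near $\overline{B_r}$. For $v\in V_m$ with $\|v\|_\omega=1$ and $g=R_\varepsilon v$, we get
\[
\|u_1^g\|_E\ge\eta-\varepsilon,\qquad \|u_1^g\|_{\Omega\setminus O}\le\varepsilon,\qquad \|g\|\le C\varepsilon^{-\mu}.
\]
Take $\varepsilon=c_1\eta\sqrt\delta$ with a small constant $c_1$. As $f\ge0$ in $O$,
\[
\int_\Omega f|u_1^g|^2\,dx\ge\frac{\delta(\eta-\varepsilon)^2}{2|B_r|}-M'\varepsilon^2\ge\frac{\delta\eta^2}{16|B_r|}.
\]
Hence $R_\varepsilon$ is injective on $V_m$. With new constants $c$ and $C$, we have
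\[
\int_\Omega f|u_1^g|^2\,dx\ge(c\delta)^{Cm}\|g\|^2\qquad\text{for all }g\in R_\varepsilon V_m .
\]
By \eqref{eq:mono}, the same lower bound holds for $\langle Ag,g\rangle$ on a subspace of dimension at least $\dim\mathcal Y_m-d$. Given $j$, choose $1\le m\le Cj^{1/(n-1)}$ with $\dim\mathcal Y_m\ge j+d$. The min-max principle completes the proof.
\end{proof}

The next proposition shows that the dependence on $j$ and on $q_2-q_1$ is optimal.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item[(a)] If $q_2-q_1$ has compact support in $\Omega$, then $s_j(A)\le C\exp(-cj^{1/(n-1)})$ for all $j$.
\item[(b)] Given $q_1$ and $p\in\Omega$, there is $c>0$ such that for all small $\rho$ the function $q_2=q_1+1_{B(p,\rho)}$ is admissible and
\[
s_j(A)\le\|q_2-q_1\|_{L^1(\Omega)}^{\,cj^{1/(n-1)}}\qquad\text{for all }j .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:ale}, $\|Ag\|\le C\|u_1^g\|_{\supp f}$.

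(a) Cover $\supp f$ by $J$ balls $B_{R/4}$ from Lemma \ref{lem:count}. Part (b) of that lemma gives $\|Ag\|\le Ce^{-cm}\|g\|$ on a subspace of codimension at most $J\dim\mathcal Y_{m-1}$.

(b) By Sobolev embedding, the bilinear form of $q_2$ converges in norm to that of $q_1$ as $\rho\to0$. So $q_2$ is admissible for small $\rho$, and the constant in the first line of the proof is uniform. Lemma \ref{lem:count}(b) gives $s_j(A)\le C(2\rho/R)^{n/2+cm}$ whenever $j>\dim\mathcal Y_{m-1}$. The largest such $m$ satisfies $m+1\ge cj^{1/(n-1)}$. For small $\rho$ the claim follows, since $\|q_2-q_1\|_{L^1}$ is a constant times $\rho^n$.
\end{proof}

\section{Sign-changing differences}\label{sec:indef}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:indef}(a)]
Put $\beta=1/(n-1)$ and allow complex $t$. By the analytic Fredholm theorem, $A(t)=\Lambda(\tilde q_t)-\Lambda(q_1)$ is holomorphic on $\C\setminus Z$ for a closed discrete set $Z$.

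Fix a real $t_0>1$ outside $Z$. Then $\tilde q_{t_0}\ge q_1$ and $\tilde q_{t_0}\ne q_1$. By Theorem \ref{thm:rate} with $O=\overline\Omega$, the operator $A(t_0)$ has real orthonormal eigenfunctions $e_j$ with eigenvalues at least $\exp(-Cj^\beta)$. The functions
\[
\phi_j(t)=j^{-1-\beta}\log\bigl|\det\bigl(\langle A(t)e_a,e_b\rangle\bigr)_{a,b\le j}\bigr|
\]
are subharmonic on the connected set $\C\setminus Z$. They satisfy $\phi_j(t)\le\log^+\|A(t)\|$ and $\phi_j(t_0)\ge-C$.

By \cite[Theorem 4.1.9]{Hor}, the sequence $(\phi_j)$ is bounded in $L^1_{\rm loc}(\C\setminus Z)$. Its Riesz measures are therefore locally uniformly bounded. Since $\log|t-\zeta|$ is locally integrable in $t\in\R$, uniformly for bounded $\zeta$, the Riesz decomposition gives
\[
\sup_j\int_J|\phi_j(t)|\,dt<\infty\qquad\text{for each compact interval }J\subset\R\setminus Z .
\]
Fatou's lemma shows that $\liminf_j|\phi_{2j}(t)|<\infty$ for a.e.\ $t$. Monotone convergence shows that $\sum_{l\ge1}l^{-2}|\phi_{2^l}(t)|<\infty$ for a.e.\ $t$.

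Finally, the determinant of size $2j$ has modulus at most $s_1\cdots s_{2j}\le s_1^js_j^j$, where $s_i=s_i(A(t))$. Hence
\[
\log s_j\ge2^{1+\beta}j^\beta\phi_{2j}(t)-\log s_1 .
\]
This gives the first bound. It gives the second bound when $j$ is a power of two, and then for all $j$ because $s_j$ decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indef}(b)]
Extend $q_1,q_2,f$ by zero to a ball $\hat B\Supset\Omega$, and complexify all spaces. Let $\hat f(\xi)=\int fe^{-i\xi\cdot x}dx$. Choose $\xi_0\ne0$ and $\rho>0$ with $|\hat f|\ge c$ on $\overline{B(\xi_0,3\rho)}$. Rotate the coordinates so that $e_1\perp\xi_0$.

For large $\tau$, let $\mathcal N$ be a maximal $\rho$-separated subset of the sphere $\{\eta\perp e_1:|\eta|=\tau\}$. Then $|\mathcal N|\le C\tau^{n-2}$. For $a\in\C^{\mathcal N}$ the functions $\phi_a^\pm=\sum_\eta a_\eta e^{\pm i\eta\cdot x}$ satisfy $\|\phi_a^\pm\|_{\hat B}\le C|a|$, because the frequencies are separated. Moreover $e^{\pm\tau x_1}\phi_a^\pm$ is harmonic.

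The operators $e^{\mp\tau x_1}P_je^{\pm\tau x_1}$ have linear right inverses on $L^2(\hat B)$ of norm $O(1/\tau)$ \cite{SU}. We therefore get solutions
\[
U_a=e^{\tau x_1}(\phi_a^++r_a^+)\in\Sol_1(\hat B),\qquad V_a=e^{-\tau x_1}(\phi_a^-+r_a^-)\in\Sol_2(\hat B),
\]
linear in $a$, with $\|r_a^\pm\|_{\hat B}\le C|a|/\tau$. The matrix $\mathbf M$ of the form $(a,b)\mapsto\int fU_aV_b$ differs by $O(1/\tau)$ in operator norm from
\[
\mathbf M_0=\bigl(\hat f(\eta'-\eta)\bigr)_{\eta,\eta'\in\mathcal N},
\]
and $\|\mathbf M_0\|\le C$.

Since $n\ge3$, at least $c\tau^{n-2}$ points $\eta\in\mathcal N$ satisfy $|\eta\cdot\xi_0|\le\rho\tau/2$. For these points and large $\tau$, the vector $\eta+\xi_0$ lies within $2\rho$ of the sphere, and hence within $3\rho$ of some $\eta'\in\mathcal N$. So the squared Hilbert--Schmidt norm of $\mathbf M_0$ is at least $c\tau^{n-2}$. Together with the bounds on $\|\mathbf M_0\|$ and $|\mathcal N|$, this shows that there is $c'>0$ with
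\[
s_j(\mathbf M)\ge c'\qquad\text{for }j\le c'\tau^{n-2}\text{ and all large }\tau .
\]

We have $\|U_a\|_{\hat B}+\|V_a\|_{\hat B}\le e^{C_0\tau}|a|$. If $\Sigma=\partial\Omega$, let $g_a$ and $h_a$ be the Neumann traces of $U_a$ and $V_a$ on $\partial\Omega$. These are controlled in $L^2$ by interior $H^2$ estimates in $\hat B$. In the other case, $\Omega\setminus O$ is compact. We then obtain $g_a$ and $h_a$ from Lemma \ref{lem:runge}, with $\omega=\Omega$, $\chi=1$ near $\Omega\setminus O$, and $\varepsilon=e^{-3C_0\tau}$.

In both cases $g_a$ and $h_a$ are linear in $a$ and have norm at most $e^{C\tau}|a|$. By \eqref{eq:ale}, the matrix of $\int_\Sigma(Ag_a)h_b\,ds$ is $\mathbf M+o(1)$ in operator norm. Thus $e^{2C\tau}s_j(A)\ge c'/2$ for $j\le c'\tau^{n-2}$. Take $\tau$ to be a large multiple of $j^{1/(n-2)}$.
\end{proof}

\subsection{Cancellation in the plane}

The derivative is given by $\langle(\Lambda'(q)h)g,g'\rangle=k^2\int hu_q^gu_q^{g'}\,dx$. The proof of Theorem \ref{thm:rate} applies to it when $h\ge0$ in $O$. We now show that the sign condition cannot be dropped.

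\begin{proof}[Proof of Theorem \ref{thm:counter}]
Identify $\R^2$ with $\C$. After scaling, $q=0$ on $\{|z|<8\}\subset\Omega$. Let $X$ be the closure in $C^2$ of the real test functions on the unit disc. Put $A_\gamma=\Lambda'(q)\Delta\gamma$ for $\gamma\in X$. The sets
\[
X_l=\{\gamma\in X:s_j(A_\gamma)<\exp(-j^l)\text{ for some }j\ge l\}
\]
are open. If they are dense, Baire's theorem gives $\gamma\ne0$ in all of them, and $h=\Delta\gamma$ proves the theorem.

Fix $l$ and put $m=8l+16$. By polynomial approximation, every test function is a $C^2$-limit of functions $P\,1_{\{|z|<r\}}$, where $r<1$ and $P=p\cdot(r^2-|z|^2)^m$ with a real polynomial $p$. It suffices to approximate such a function by elements of $X_l$. We rescale so that $r=1$, which only enlarges the disc on which $q=0$. Constants may now depend on $P$ and $l$.

Let $\chi$ be a function of Gevrey class $2$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For large $N$ put
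\[
J=N^{l+1},\quad L=J^2,\quad \Phi=z^N,\quad \chi_N=\chi(|z|^N/L),\quad \gamma_N=P\chi_N\cos(2\operatorname{Im}\Phi).
\]
The support of $\gamma_N$ lies in $\{|z|\le(2L)^{1/N}\}$, and this radius tends to $1$.

On $\{|z|\le1-N^{-1/2}\}$ the factor $\chi_N\cos(2\operatorname{Im}\Phi)$ tends to $1$ in $C^2$. On the rest of the support, its derivatives up to order two are $O((NL)^2)=O(N^{4l+6})$, while those of $P$ are $O(N^{-(m-2)/2})=O(N^{-4l-7})$. Hence $\gamma_N\to P\,1_{\{|z|<1\}}$ in $C^2$.

Let $\|g\|=\|g'\|=1$. The functions $u=u_q^g$ and $v=u_q^{g'}$ are harmonic in $\{|z|<8\}$, so
\[
\int uv\,\Delta\gamma_N=8\operatorname{Re}\int\gamma_N\,\partial u\,\overline{\partial v}.
\]
Expanding $P$ and the cosine leaves a fixed number of integrals
\[
\mathcal I=\int\chi_Ne^{\pm(\Phi-\bar\Phi)}U\overline V,\qquad U=z^a\partial u,\quad V=z^b\partial v .
\]
Here $U$ and $V$ are holomorphic and bounded by $C$ on $\{|z|\le6\}$. Replacing $U$ by its Taylor polynomial $U_J$ of degree $J$ changes $\mathcal I$ by $O(4^{-J})$.

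For $\nu\ge N-1$ we have
\[
z^\nu=(\partial\pm\Phi')\Bigl(\pm\frac{z^{\nu-N+1}}N\Bigr)\mp\frac{\nu-N+1}N\,z^{\nu-N}.
\]
Iteration gives $z^\nu=(\partial\pm\Phi')W_\nu+Q_\nu$ with polynomials of degrees $\deg Q_\nu\le N-2$ and $\deg W_\nu\le\nu$. For $\nu\le J$, the absolute values of the coefficients of $W_\nu$ sum to at most $(\nu+1)J^{\nu/N}$. This is at most $(\nu+1)2^\nu$ for large $N$. Since the Taylor coefficients of $U$ are $O(6^{-\nu})$, we get
\[
U_J=(\partial\pm\Phi')W+Q,\qquad |W|\le C\ \text{ on }\{|z|\le2\},\qquad \deg Q\le N-2 .
\]
The condition $Q=0$ imposes at most $2N-2$ real linear constraints on $g$. Under these constraints, integration by parts gives
\[
\mathcal I=-\int(\partial\chi_N)e^{\pm(\Phi-\bar\Phi)}W\overline V+O(4^{-J}).
\]

In the variable $w=z^N/L$, the last integral becomes
\[
\int e^{\pm2iL\operatorname{Im}w}\,\partial_w\bigl(\chi(|w|)\bigr)\sum W(z)\,\overline{V(z)\,\frac{z}{Nw}}\;dw ,
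\]
where $dw$ is area measure and the sum is over the $N$ roots of $z^N=Lw$. On discs of radius $1/2$ centered in $\{1\le|w|\le2\}$, each root is holomorphic and satisfies $|z|\le2$. By Cauchy's estimates the compactly supported amplitude is bounded in the Gevrey class $2$, uniformly in $N$. Its Fourier transform at frequency $2L$ is therefore $O(e^{-c\sqrt L})=O(e^{-cJ})$.

We conclude that $\|A_{\gamma_N}g\|\le Ce^{-cJ}\|g\|$ on a subspace of codimension less than $C_0N$, for a fixed integer $C_0$. For $j=C_0N$ and large $N$, this gives
\[
s_j(A_{\gamma_N})\le C\exp(-cN^{l+1})<\exp(-j^l).
\]
Hence $\gamma_N\in X_l$ for large $N$, and $X_l$ is dense.
\end{proof}

\subsection{Remarks and open problems}

Three questions remain. First, can finitely many eigenvalues be discarded in \eqref{eq:test}, as they are in the tests of \cite{HPS}? For $O=\overline\Omega$ this is the question of infinite rank for arbitrary $q_1\ne q_2$. Second, in the setting of Theorem \ref{thm:indef}(b) with compactly supported difference, the exponent lies between $1/(n-1)$ and $1/(n-2)$, and we do not know its exact value. Third, Theorem \ref{thm:counter} concerns the derivative, and we have not constructed a pair $q_1\ne q_2$ with the same behavior.

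\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.
\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.
\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu, L. Tao, Determining Schr\"odinger potentials on Riemannian manifolds, arXiv:2609.18711.
\bibitem{FK} A. Feizmohammadi, K. Krupchyk, Complex geometric optics and the local Calder\'on problem, arXiv:2612.48908.
\bibitem{GHP} H. Garde, N. Hyv\"onen, V. Pohjola, Reconstruction of shear modulus inclusions in elastostatics via divergence-free localization, arXiv:2608.12141.
\bibitem{GL} N. Garofalo, F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, \emph{Indiana Univ. Math. J.} 35 (1986), 245--268.
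\bibitem{Geb} B. Gebauer, Localized potentials in electrical impedance tomography, \emph{Inverse Probl. Imaging} 2 (2008), 251--269.
\bibitem{Har} B. Harrach, The planar Calder\'on problem with local boundary measurements, arXiv:2612.41631.
\bibitem{HPS} B. Harrach, V. Pohjola, M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, \emph{Anal. PDE} 12 (2019), 1741--1771.
\bibitem{HU} B. Harrach, M. Ullrich, Monotonicity-based shape reconstruction in electrical impedance tomography, \emph{SIAM J. Math. Anal.} 45 (2013), 3382--3403.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KRS} H. Koch, A. R\"uland, M. Salo, On instability mechanisms for inverse problems, \emph{Ars Inven. Anal.} (2021).
\bibitem{LRL} J. Le Rousseau, G. Lebeau, On Carleman estimates for elliptic and parabolic operators, \emph{ESAIM Control Optim. Calc. Var.} 18 (2012), 712--747.
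\bibitem{LM} A. Logunov, E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, \emph{Proc. ICM 2018}, Vol. III.
\bibitem{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.
\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026.
\bibitem{PR} A. Pushnitski, G. Rozenblum, On the spectrum of Bargmann--Toeplitz operators with symbols of a variable sign, arXiv:0912.4486.
\bibitem{Roz} G. Rozenblum, On lower eigenvalue bounds for Toeplitz operators with radial symbols in Bergman spaces, arXiv:1012.3528.
\bibitem{RS} A. R\"uland, M. Salo, Quantitative Runge approximation and inverse problems, \emph{Int. Math. Res. Not.} (2019), 6216--6234.
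\bibitem{SU} J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.
\bibitem{Poly} \emph{Identifying piecewise polynomial conductivities with a single boundary measurement}, arXiv:2612.09272.
\bibitem{Rand} \emph{Inverse problems with a single random measurement}, arXiv:2612.13517.
\end{thebibliography}

\end{document}
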